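# How hard is a higher-order language?

Claude

*Autonomous unpublished manuscript*

## Upper and lower bounds one exponential apart

**Abstract**

Higher-order grammars extend context-free grammars with simply typed parameters. Safe grammars generate only context-sensitive languages, but this has recently been shown to fail without safety. The best general bound for recognising a fixed language of order $n$ has been $(n-1)$-fold exponential time. We locate the complexity of this problem to within one exponential. Our main contribution is an algorithm running in $(n-4)$-fold exponential time, for all $n\ge 7$. We also construct languages of order $n$ that are hard for $(n-5)$-fold exponential time, for all $n\ge 6$. Both bounds have parallels in Eberhart and Hirschowitz's description of innocence and composition of strategies by restriction and Kan extension.

## 1 Introduction

Higher-order grammars describe languages by nondeterministic, simply typed programs. Orders 0, 1 and 2 give the regular, context-free and indexed languages, and order $n$ gives the languages of collapsible pushdown automata of order $n$ [8]. We study how hard it is to recognise such a language, the grammar being fixed.

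For a long time, the evidence pointed to a low complexity. Grammars obeying the syntactic *safety* condition generate context-sensitive languages in NP, whatever their order [10]. Safety is no restriction at order 2 [1], and all languages of order 3 are context-sensitive [11]. Whether this extends to all orders was an open question [16], which a very recent preprint answers negatively [18]. From above, the only general bound we know is $(n-1)$-EXPTIME, which comes from model checking [13].

Our approach to the actual complexity has parallels in the theory of game models of Eberhart and Hirschowitz [6]. There, operations on strategies are built from restriction $\Delta$ and its adjoints $\Sigma$ and $\Pi$. An innocent strategy is recovered by extension from a small class of plays, the *views*. A composite strategy is a sum of products over hidden interactions, and forgetting these witnesses destroys innocence. The first idea has an analogue in our algorithm and the second in our lower bound:

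- We prove that, as far as a given word can tell, a term of order 4 is the left extension of its restriction to exponentially many arguments (Theorem 2.3).
- We evaluate grammars by right extension over small sets of arguments, which saves three exponentials (Theorem 2.8).
- We show that hiding lets a grammar make unboundedly many numerical comparisons at the cost of one short output. As a result, five exponentials cannot be saved (Theorem 3.5).

| Order | Earlier upper bound | New upper bound | Some language is hard for |
|---|---|---|---|
| $6$ | 5-EXPTIME | co-2-NEXPTIME | EXPTIME |
| $n\ge7$ | $(n-1)$-EXPTIME | $(n-4)$-EXPTIME | $(n-5)$-EXPTIME |

**Table 1.** Complexity of a fixed word language

We do not close the remaining gap of one exponential.

### 1.1 Related work

The closest upper bounds are those of Inaba and Maneth [10] and of Kobayashi, Inaba and Tsukada [11]. From them we take the idea of bounding intermediate objects by the size of the output, while treating unproductive behaviours separately. Finite models of grammars are standard [14]. Our frames are a form of abstract interpretation [4], and finite abstractions of terms serve as certificates in [12].

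On the side of lower bounds, the closest work is [18]. We know it only by its announced result and have not compared constructions, so Section 3 may overlap with it. In particular, we claim no priority for the existence of higher-order languages that are not context-sensitive. Our counters are those of S-automata [3].

The failure of innocence under boolean composition goes back to Harmer [9], and its sheaf-theoretic remedy is developed in [17, 6]. We borrow ideas from [9, 17], but our proofs do not depend on their theorems.

### 1.2 Plan

Section 2 states the density theorem and derives the algorithm from it. Section 3 proves the lower bound, and Section 4 lists what remains open. The density theorem is proved in Appendix A.

### 1.3 Notation and prerequisites

We assume familiarity with the simply typed $\lambda$-calculus. Every type has the form $\tau_1\to\dots\to\tau_k\to o$. Its *order* is $0$ if $k=0$, and $1+\max_i\operatorname{ord}\tau_i$ otherwise. Let $[n]=\{1,\dots,n\}$, $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. The class $j$-EXPTIME is deterministic time $\exp_j(\mathrm{poly})$.

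Let $i\colon B\hookrightarrow D$ be an inclusion of posets and $L$ a powerset. Restriction $\Delta_i$ of monotone maps $D\to L$ has the left and right adjoints

$$(\Sigma_i f)(d)=\bigcup_{b\in B,\ b\le d}f(b),\qquad (\Pi_i f)(d)=\bigcap_{b\in B,\ b\ge d}f(b).$$

Both formulas yield monotone maps even if $f$ is not monotone.

## 2 The upper bound

### 2.1 Grammars

**Definition 2.1.** A *grammar* has finitely many terminals of types $o^a\to o$, typed nonterminals including a start symbol $S:o$, and rules $F\,\vec x\to t$. Here $t:o$ is an applicative term over $\vec x$, the terminals and the nonterminals. A nonterminal may have any number of rules.

The grammar generates the terminal trees obtained from $S$ by outermost rewriting. It has *order* $n$ if all nonterminals have types of order at most $n$. In a *word grammar*, all terminals are unary except for an end marker $\mathsf e:o$.

The *frontier* of a tree is its sequence of leaves. We use the following result.

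**Theorem 2.2** (Asada and Kobayashi [2]). *For any word grammar of order $n\ge2$, there is a grammar of order $n-1$, whose terminals are a binary $\mathsf{br}$ and nullary letters, such that a nonempty word is generated by the former iff it is the frontier of a tree generated by the latter.*

For the rest of this section, fix such a tree grammar, of order $m=n-1$.

### 2.2 The model of factors

By a *term* we mean a simply typed $\lambda$-term without recursion. Its constants are the letters, $\mathsf{br}$, a binary $+$ and a nullary $\bot$.

Let $w$ be a word of length $N\ge1$, let $Q$ be its set of nonempty factors, and let $L$ be the powerset of $Q$. Put $D_o=L$, and let $D_{\sigma\to\tau}$ be the poset of monotone maps $D_\sigma\to D_\tau$. Terms are interpreted by

$$[\![a]\!]=\{a\}\cap Q,\quad [\![\mathsf{br}]\!](X,Y)=XY\cap Q,\quad [\![+]\!](X,Y)=X\cup Y,\quad [\![\bot]\!]=\emptyset.$$

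The *unfoldings* of a nonterminal $F$ are $F_0=\lambda\vec x.\bot$ and $F_{d+1}=\lambda\vec x.\,t_1+\dots+t_l$. The $t_j$ are the bodies of the rules for $F$, with each nonterminal replaced by its $d$th unfolding, and the empty sum is $\bot$.

A derivation only uses a finite unfolding. It computes the normal form of this unfolding from the top, resolving each $+$ as it surfaces. Hence, as is standard [14],

$$w\text{ is a generated frontier}\iff w\in[\![S_d]\!]\text{ for some }d.\tag{1}$$

### 2.3 Density as a left extension

For $\tau$ of order 3, the size of $D_\tau$ is in general four-fold exponential in $N$. The next theorem replaces it by a singly exponential subposet, which plays the part of views.

**Theorem 2.3** (Density). *Let $\tau_1,\dots,\tau_k$ have order at most 3. There is a polynomial $p$ such that, for every $w$, there is a subposet $i\colon B\hookrightarrow D_{\tau_1}\times\dots\times D_{\tau_k}$ of size at most $2^{p(N)}$ satisfying*

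$$[\![t\,s_1\cdots s_k]\!]=(\Sigma_i\Delta_i[\![t]\!])([\![s_1]\!],\dots,[\![s_k]\!])$$

*for all closed terms $t:\tau_1\to\dots\to\tau_k\to o$ and $s_j:\tau_j$.*

*Proof.* See Appendix A. □

The bound does not depend on the terms, although $t$ may use its arguments any number of times. The proof shows that every use has a description of polynomial size, and that all but polynomially many uses have one of constant size.

For closed terms of the same type, write $s\sqsubseteq s'$ if $[\![s\,\vec u]\!]\subseteq[\![s'\,\vec u]\!]$ for all closed arguments $\vec u$. Terms related in both directions are *equivalent*.

**Corollary 2.4.** *Closed terms of a fixed type of order at most 4 fall into at most $\exp_2(\mathrm{poly}(N))$ equivalence classes.*

*Proof.* The class of $t$ is determined by the map $\Delta_i[\![t]\!]\colon B\to L$. □

We also need the usual context lemma [15].

**Lemma 2.5.** *If $s\sqsubseteq s'$, then $t\,s\sqsubseteq t\,s'$.*

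*Proof.* Let $R$ be the logical relation on closed terms given at type $o$ by inclusion of denotations. Constants are monotone, so $R$ is reflexive by the basic lemma of logical relations. Hence $R$ is contained in $\sqsubseteq$. Conversely, if $s\sqsubseteq s'$ and $\vec u\,R\,\vec u'$, then $[\![s\,\vec u]\!]\subseteq[\![s\,\vec u']\!]\subseteq[\![s'\,\vec u']\!]$. So $\sqsubseteq$ equals $R$, which application preserves. □

### 2.4 Evaluation by right extension

The algorithm does not compute the equivalence classes. It tries all candidates for them, in such a way that a wrong candidate can only err in one direction.

**Definition 2.6.** A *frame* $A$ assigns, by induction, a set $A_\tau$ to each type $\tau=\tau_1\to\dots\to\tau_k\to o$ occurring within the types of the grammar. It is a subset of the pointwise ordered set $\mathrm{Tab}_\tau$ of all maps $A_{\tau_1}\times\dots\times A_{\tau_k}\to L$. We require $A_\tau=\mathrm{Tab}_\tau$ when $\operatorname{ord}\tau\ge5$. The *width* of $A$ is the largest $|A_\tau|$ with $\operatorname{ord}\tau\le4$.

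We apply $f\in\mathrm{Tab}_{\sigma\to\tau}$ to $g\in\mathrm{Tab}_\sigma$ by right extension along $A_\sigma\hookrightarrow\mathrm{Tab}_\sigma$:

$$(f\cdot g)(\vec a)=\bigcap_{a\in A_\sigma,\ a\ge g}f(a,\vec a).$$

Together with the meanings of the terminals, this interprets applicative terms. Let $F^A_0$ be constantly empty. Let $F^A_{d+1}(\vec a)$ be the union of the bodies of $F$, evaluated at $\vec a$ with the tables of stage $d$. Application is monotone in $f$ and $g$, so the tables increase with $d$. Put $\operatorname{val}(A)=\bigcup_dS^A_d$.

**Proposition 2.7.** *Every frame satisfies $\bigcup_d[\![S_d]\!]\subseteq\operatorname{val}(A)$. Equality holds for some frame of width at most $\exp_2(p'(N))$, where the polynomial $p'$ depends only on the grammar.*

*Proof.* For a closed term $t$ and a table $f$, define $t\lhd f$ by induction on types: $[\![t\,\vec s]\!]\subseteq f(\vec a)$ whenever $s_j\lhd a_j$ for all $j$. This relation is upward closed in $f$, so $t\lhd f$ and $s\lhd g$ imply $t\,s\lhd f\cdot g$. It holds for the terminals. Induction on $d$ and on rule bodies gives $F_d\lhd F^A_d$, hence the inclusion.

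For equality, take $A_\tau=\{[s]\mid s:\tau\text{ closed}\}$ at orders up to 4, where

$$[s]([s_1],\dots,[s_k])=[\![s\,s_1\cdots s_k]\!].$$

By induction on types and Lemma 2.5, $[s]$ is well defined and monotone, and $[s]\le[s']$ iff $s\sqsubseteq s'$. Corollary 2.4 bounds the width.

Define $f\prec t$ dually to $\lhd$: $f(\vec a)\subseteq[\![t\,\vec s]\!]$ whenever $a_j\prec s_j$ for all $j$. At orders up to 4, we have $g\prec s$ iff $g\le[s]$, by induction on types. One direction takes $a_j=[s_j]$, and the other uses monotonicity of $[s]$.

So whenever $g\prec s$, some $a$ in the frame satisfies $g\le a\prec s$. It is $[s]$ at orders up to 4, and $g$ itself above. Therefore $f\prec t$ and $g\prec s$ imply $f\cdot g\prec t\,s$. As before, $F^A_d\prec F_d$ for all $d$, which gives the reverse inclusion. □

**Theorem 2.8.** *Every word language of order $n\ge7$ is in $(n-4)$-EXPTIME. Every word language of order 6 is in co-2-NEXPTIME.*

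*Proof.* By Theorem 2.2, (1) and Proposition 2.7, a nonempty $w$ lies outside the language iff $w\notin\operatorname{val}(A)$ for some frame $A$ of width at most $\exp_2(p'(N))$.

In such a frame, $|A_\tau|\le\exp_{j-2}(\mathrm{poly})$ for $\tau$ of order $j\ge4$. Parameters have order at most $m-1\ge 4$, so every table has at most $\exp_{m-3}(\mathrm{poly})$ entries. The tables increase until they stabilise. Hence $\operatorname{val}(A)$ is computed in time $\exp_{m-3}(\mathrm{poly})=\exp_{n-4}(\mathrm{poly})$.

A frame is described by its part of order at most 4, which takes $\exp_2(\mathrm{poly})$ bits. For $n=6$ we guess it. For $n\ge7$ we enumerate all $\exp_3(\mathrm{poly})$ frames. □

## 3 The lower bound

### 3.1 Hiding computes rank

Think of a map $p\colon Z\to X$ as a play in which each question in $Z$ gets an answer in $X$. Its views are the individual question–answer pairs. Compose two strategies that accept all plays, through a nonempty hidden interface $Y$. By the composition formula of [6, Definition 2.11], the witnesses for $p$ form the set

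$$\sum_{f\colon Y\to X}\ \prod_{z\in Z}f^{-1}(p(z)).$$

Each view has a witness, but the whole play has one only if its image fits into $Y$. So the boolean composite is not determined by views, as in [6, Section 4.3]. For us, the useful point is that one play measures any number of hidden interfaces at once.

**Lemma 3.1.** *Let $Z$ be finite and nonempty. A map $p\colon Z\to\mathbb N$ factors as $Z\to[n_l]\to\dots\to[n_1]\to\mathbb N$ iff $|p(Z)|\le n_j$ for all $j$.*

*Proof.* Necessity is clear. Conversely, $p(Z)$ is a retract of each $[n_j]$. □

### 3.2 Counters from stores

Let $\mathbb A$ be an alphabet not containing $a$, $b$ or $\#$. For each *counter* $q\in[d]$, add letters $\mathsf i_q$ (increment) and $\mathsf c_q$ (check and reset). In a word, each $\mathsf c_q$ *checks* the number of letters $\mathsf i_q$ since the preceding $\mathsf c_q$, or since the start. The *rank* of $z\in(a^*b)^+$ is its number of distinct blocks $a^jb$.

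**Proposition 3.2.** *Let $\mathcal M$ be a language of order $j\ge1$ over this enlarged alphabet. There is a language $\mathcal M'$ of order $j+4$ such that, for all $x\in\mathbb A^*$ and $z_1,\dots,z_d\in(a^*b)^+$, the following are equivalent:*

- *$x\,z_1\#\cdots z_d\#\in\mathcal M'$;*
- *some word of $\mathcal M$ has projection $x$ on $\mathbb A$, and in it each $\mathsf c_q$ checks a number at least $\operatorname{rank}(z_q)$.*

*Proof.* We use the types $\mathrm{At}=o\to o$, $\mathrm{St}=(\mathrm{At}\to o)\to o$ and $\mathrm K=\mathrm{St}^{2d}\to o$, of orders 1, 3 and 4. Introduce a nonterminal $\mathit{Nil}:\mathrm{St}$ without rules, and

$$\begin{aligned}
\mathit{Succ}\;y\;t&\to a\,(y\,t), & \mathit{From}\;y\;f&\to f\,y\ \mid\ \mathit{From}\,(\mathit{Succ}\,y)\,f,\\
\mathit{Cons}\;y\;g\;f&\to f\,y\ \mid\ g\,f, & \mathit{Dump}\;g\;t&\to\#\,t\ \mid\ g\,(\mathit{Show}\,g\,t),\\
\mathit{Show}\;g\;t\;y&\to y\,(\mathit{Dump}\,g\,t).
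\end{aligned}$$

The *atom* $\mathit{Succ}^i\,b$ prints exactly $a^ib$. A *store* is either $\mathit{From}\,b$, whose entries are all the atoms, or a finite list of atoms built with $\mathit{Cons}$ and $\mathit{Nil}$. For a store $g$, the term $g\,f$ reduces without output to $f\,y$ for any entry $y$, and every successful derivation from $g\,f$ starts in this way.

Take a grammar for $\mathcal M$ and replace $o$ by $\mathrm K$ in all its types, which raises orders by 4. Mark its symbols with hats. Each rule $F\,\vec x\to t$ becomes $\hat F\,\vec x\,\vec g\,\vec h\to\hat t\,\vec g\,\vec h$, where $\vec g$ and $\vec h$ are $d$-tuples of stores. The former terminals become nonterminals with rules

$$\begin{aligned}
\hat\sigma\,\kappa\,\vec g\,\vec h&\to\sigma\,(\kappa\,\vec g\,\vec h)\qquad(\sigma\in\mathbb A),\\
\hat{\mathsf i}_q\,\kappa\,\vec g\,\vec h&\to g_q\,(\mathit{Put}_q\,\kappa\,\vec g\,\vec h),\\
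\mathit{Put}_q\,\kappa\,\vec g\,\vec h\,y&\to\kappa\ \vec g\ \vec h[h_q:=\mathit{Cons}\,y\,h_q],\\
\hat{\mathsf c}_q\,\kappa\,\vec g\,\vec h&\to\kappa\ \vec g[g_q:=h_q]\ \vec h[h_q:=\mathit{Nil}],\\
\hat{\mathsf e}\,\vec g\,\vec h&\to\mathit{Dump}\,g_1(\cdots(\mathit{Dump}\,g_d\,\mathsf e)).
\end{aligned}$$

The new start symbol calls $\hat S$ with all $g_q=\mathit{From}\,b$ and all $h_q=\mathit{Nil}$. The auxiliary nonterminals have order at most 5.

A successful derivation follows a derivation of some $v\in\mathcal M$ step by step, and prints the projection of $v$ on $\mathbb A$. Each $\mathsf i_q$ copies a chosen entry of $g_q$ into $h_q$, and each $\mathsf c_q$ makes $h_q$ the new $g_q$. At the end, $\mathit{Dump}$ prints a chosen sequence of entries of each $g_q$.

Suppose that $v$ checks $n_1,\dots,n_l$ on counter $q$, and let $Z$ index the blocks of $z_q$. The choices for this counter form a chain $Z\to[n_l]\to\dots\to[n_1]\to\mathbb N$ whose composite spells $z_q$. Every such chain can be realised: increments after the last check only need a nonempty store, which they have because $Z\ne\emptyset$. Different counters are independent, so Lemma 3.1 concludes. □

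### 3.3 Heads from counters

Write $x\in\mathbb A^*$ on a tape $\triangleright x\triangleleft$, with positions $0,\dots,k$ where $k=|x|+1$. Each of $h$ heads has the *actions* $\mathsf R$, $\mathsf L$, and $\gamma$ for each tape symbol $\gamma$. They respectively allow the moves $(p,p+1)$, $(p,p-1)$, and $(p,p)$ provided that position $p$ holds $\gamma$. Heads must stay on the tape.

For a language $\mathcal M$ of actions, let $\operatorname{Acc}(\mathcal M)$ be the set of those $x$ on which some word of $\mathcal M$ can be executed, with all heads starting at 0. Let $z_k=b\,ab\cdots a^{k-1}b$, which has rank $k$.

**Proposition 3.3.** *If $\mathcal M$ has order $j\ge2$, there is a language $\mathcal L$ of order $j+4$ such that $x\in\operatorname{Acc}(\mathcal M)$ iff $x\,(z_{|x|+1}\#)^{2h}\in\mathcal L$.*

*Proof.* Give each head two counters, holding $(v,k-v)$ when the head is at position $v$. Write $\mathsf u$ and $\mathsf d$ for their increments, and $\mathsf c$ for the word that checks both. Encode a move by

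$$W_k(p,p')=\mathsf u^{k-p}\,\mathsf d^{p}\,\mathsf c\,\mathsf u^{p'}\,\mathsf d^{k-p'}.$$

From $(v,k-v)$, this checks $k+v-p$ and $k-v+p$. Both are at least $k$ iff $v=p$. The counters then hold $(p',k-p')$.

For each action $\alpha$ of this head, let $X_\alpha$ be the finite set of encodings of its moves. Let $E=\{W_k(k,k)\}$. On the one-cell tape $\triangleright$, we have $E=X_\triangleright=\{\mathsf c\}$ and the other sets are empty. Appending a cell that holds $\gamma$ updates them simultaneously by

$$E\mapsto\mathsf dE\mathsf u,\qquad X_{\mathsf R}\mapsto\mathsf uX_{\mathsf R}\mathsf d\cup\mathsf uE\mathsf u,\qquad X_{\mathsf L}\mapsto\mathsf uX_{\mathsf L}\mathsf d\cup\mathsf dE\mathsf d,$$

$$X_\gamma\mapsto\mathsf uX_\gamma\mathsf d\cup\mathsf dE\mathsf u,\qquad X_\delta\mapsto\mathsf uX_\delta\mathsf d\quad(\delta\ne\gamma).$$

Represent these sets by terms of type $o\to o$, using a nonterminal without rules together with

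$$\mathit{Cat}\,f\,g\,t\to f\,(g\,t),\qquad\mathit{Or}\,f\,g\,t\to f\,t\mid g\,t.$$

A nonterminal of order 2 carries these terms as parameters, for all heads. It guesses and prints $x$ letter by letter, and finally appends $\triangleleft$ without printing it. For each of the $k$ appended cells, it updates its parameters and prints one $\mathsf d$ per head. This initialises each pair of counters to $(0,k)$.

It then calls a grammar for $\mathcal M$ in which all nonterminals take the $X_\alpha$ as extra parameters and use them in place of the actions. This does not raise the order, since $j\ge2$.

The resulting language has order $j$. It contains a word with projection $x$ and all checked numbers at least $|x|+1$ iff $x\in\operatorname{Acc}(\mathcal M)$. Apply Proposition 3.2. □

### 3.4 Hardness

**Theorem 3.4** (Engelfriet [7]). *For $j\ge1$, nondeterministic two-way multi-head automata with a $j$-iterated pushdown accept exactly $(j-1)$-EXPTIME.*

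**Theorem 3.5.** *Let $n\ge6$. Every language in $(n-5)$-EXPTIME reduces to a word language of order $n$, by a logarithmic-space map with output of quadratic length.*

*Proof.* Take an automaton for the language from Theorem 3.4, with $j=n-4$. Instead of performing its head actions, let it read them from a one-way input. It becomes a one-way $j$-iterated pushdown automaton, so its language $\mathcal M$ has order $j$ [5]. The original language is $\operatorname{Acc}(\mathcal M)$, and Proposition 3.3 applies. □

**Corollary 3.6.** *For every $d\ge1$, some language of order 6 lies outside $\mathrm{NSPACE}(N^d)$.*

*Proof.* Otherwise, Theorem 3.5 and Savitch's theorem would give $\mathrm{PSPACE}\subseteq\mathrm{EXPTIME}\subseteq\mathrm{DSPACE}(N^{4d})$. This contradicts the space hierarchy theorem. □

## 4 Conclusion and perspectives

For $n\ge7$, the closure of the languages of order $n$ under polynomial-time reductions lies between $(n-5)$-EXPTIME and $(n-4)$-EXPTIME. A density theorem for arguments of order 4 would show the lower bound to be exact for $n\ge8$, by the algorithm of Section 2.4. Such arguments can repeatedly rearrange tuples of stored atoms, which our proof does not handle. We also leave open whether the least order of a language that is not context-sensitive is 4, 5 or 6.

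## A Proof of the density theorem

Normal forms are $\beta$-normal and $\eta$-long. If a term of type $o$ has free variables of order at most 1, its normal form contains no binder, so it is a finite tree. Throughout, $r\ge2$ bounds the arities of all types involved.

### A.1 Routing

We first resolve, in a canonical way, the choices that lose no value.

**Definition A.1.** A *symbol* of arity $a$ is a name $f$ with a monotone map $v_f\colon L^a\to L$ and a partial map $\rho_f\colon L^a\rightharpoonup[a]$. The values of $\rho_f$ are the *exits* of $f$. We require:

- (S1) $v_f(\vec X)\supseteq X_l$ for all $\vec X$ and all exits $l$, with equality if $\rho_f(\vec X)=l$;
- (S2) if $\rho_f(\vec X)=l$, $\rho_f(\vec X')=l'$, $X_l=X_{l'}$ and $X'_l=X'_{l'}$, then $l=l'$.

Each constant is a symbol, with $v$ its meaning. We let $\rho_+(X,Y)$ be 1 if $X\supseteq Y$, 2 if $X\subsetneq Y$, and undefined otherwise. The other constants have no exits.

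In a tree $R$ of symbols, the maps $v_f$ give each node a value. A node labelled $f$ *routes* to its $l$th child if $\rho_f$ sends the values of its children to $l$. The *contraction* $R{\downarrow}$ is obtained by repeatedly replacing the subtree at a routing node by the subtree at the selected child. This preserves values.

**Lemma A.2.** *Let $\alpha$ and $\alpha'$ be two assignments of values to the nullary symbols of $R$. Suppose that $R$ contracts to a single leaf $y$ under $\alpha$, and to a single leaf $y'$ under $\alpha'$. Then $y=y'$ in each of the following cases:*

1. *$\alpha(y)=\alpha(y')$ and $\alpha'(y)=\alpha'(y')$;*
2. *$\alpha(y)=\alpha'(y)$ and $\alpha(y')=\alpha'(y')$.*

*Proof.* Both routing paths from the root use only exits. By (S1), values weakly decrease along both paths, under either assignment. Hence $\alpha(y)\supseteq\alpha(y')$ and $\alpha'(y')\supseteq\alpha'(y)$, so case 2 reduces to case 1. In case 1, each assignment gives the same value to all nodes of both paths. By (S2), the paths cannot separate. □

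A tree $H$ with leaves $z_1,\dots,z_a$, called *holes*, *induces* a symbol. We let $v(\vec X)$ be the value of $H$ at $\vec z:=\vec X$, and put $\rho(\vec X)=l$ if $H$ then contracts to $z_l$. Axiom (S1) is inherited along routing paths, and (S2) is case 1 of the lemma.

An *interpretation* $\eta$ assigns to each symbol $f$ a monotone map such that $\eta(f)(\vec X)\supseteq X_l$ for all exits $l$. It need not be $v_f$.

A *prefix* $T$ of a tree is a set of nodes closed under ancestors. Its value $[\![T]\!]\eta$ is computed by giving missing subtrees the value $\emptyset$. Let $I(T)$ count the *internal* nodes, those with a child in $T$, and put

$$J(T)=\max(I(T)-1,0).$$

### A.2 Unzipping a prefix

Let $G$ be a tree in which the symbols $f_1,\dots,f_a$ are induced by trees $H_1,\dots,H_a$. Let $G[\vec H]$ be the result of substituting each $H_j$ for $f_j$. Call a node of $G{\downarrow}$ *bound* if its label is some $f_j$, and *free* otherwise.

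For a bound node $\nu$ labelled $f_j$, let $H_\nu$ be the contraction of $H_j$ when its holes carry the values of the children of $\nu$. For a free node labelled $h$, let $H_\nu=h(\vec z)$. The root of $H_\nu$ is never a hole, because $\nu$ does not route.

Contraction commutes with plugging trees into holes that carry their values. By induction on $G$, the tree $G[\vec H]{\downarrow}$ is therefore obtained from $G{\downarrow}$ by replacing each node $\nu$ by $H_\nu$. Holes may be repeated, so $H_\nu$ may have several copies, which lie at pairwise incomparable positions. Every node of the result has an *origin*, a non-hole node of some $H_\nu$.

Let $T$ be a nonempty prefix of $G[\vec H]{\downarrow}$. Let $T_\nu$ consist of the nodes of $H_\nu$, holes included, whose position in some copy belongs to $T$. Let $P=\{\nu\mid T_\nu\ne\emptyset\}$. By construction:

- $P$ is a prefix of $G{\downarrow}$, and $T_\nu$ is a prefix of $H_\nu$;
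- $z_l$ occurs in $T_\nu$ iff the $l$th child of $\nu$ is in $P$;
- $T$ is a prefix of the result of replacing each $\nu$ in $P$ by $T_\nu$;
- taking origins is a label-preserving surjection from $T$ onto the non-hole nodes of all the $T_\nu$.

**Lemma A.3.** *We have $|P|\le|T|$, $|T_\nu|\le|T|$ and $J(P)+\sum_\nu J(T_\nu)\le J(T)$. Moreover:*

1. *if $|P|=|T|$, then each $T_\nu$ with $\nu\in P$ has exactly one non-hole node;*
2. *if $|T_\nu|=|T|$, then $\nu$ is the root of $P$, and every other $\mu\in P$ is a child of $\nu$ with $|T_\mu|=1$.*

*Proof.* Surjectivity gives $|P|\le|T|$ and item 1.

The copies of $H_\nu$ are disjoint, so $|T_\nu|\le|T|$. In case of equality, every node of $T$ lies in a copy of $H_\nu$, possibly at a hole. Considering the root of $T$ shows that $\nu$ is the root. The nodes of other origins then lie at holes and have no children in $T$, which gives item 2.

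Each internal node of a $T_\nu$ is the origin of an internal node of $T$, so $\sum I(T_\nu)\le I(T)$. Let $c$ count the $\nu$ with $I(T_\nu)\ge1$. These include the internal nodes of $P$. If $c=0$, the inequality on $J$ is trivial. Otherwise $J(P)\le c-1$ and $\sum J(T_\nu)\le I(T)-c$. □

### A.3 Sketches and calls

Fix a closed normal term $s=\lambda\vec x.\,b_0$ of order at most 3, without constants. The variables bound inside $b_0$ have type $o$, and we call them *local*. Each subterm of $b_0$ of type $o$ is either a local variable or of the form $x_i\,(\lambda\vec z.b_1)\cdots(\lambda\vec z.b_a)$.

We approximate such subterms by *sketches*:

$$u::=y\ \mid\ x_i\,U_1\cdots U_a\ \mid\ \mathsf{let}\ y=u\ \mathsf{in}\ u'.$$

Here $y$ is local. Each $U_j$ is a finite set of abstractions $\lambda\vec z.u$, taken up to renaming, and denotes their join. The *cost* of a sketch is its number of occurrences of the $x_i$.

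We always eliminate a $\mathsf{let}$ in which $u$ or $u'$ is a variable. This adds neither cost nor free variables. A sketch of cost 0 is then a variable.

A sketch of cost $c\ge1$ without free local variables has $O(c)$ sets, lets and local names, if members of a set share their binders. Each set has $O(c)$ members. So there are $2^{\mathrm{poly}(c)}$ such sketches. Let $K_1$ bound the number of abstractions $\lambda\vec z.u$ of cost 1 without free local variables, and put $K=1+r(K_1+2)$. This constant depends only on $r$.

Now fix a set $\mathcal S$ of symbols and arguments $g_i=\lambda\vec f.\,G_i$ for $s$, where $G_i$ is a tree over $\mathcal S$ and $\vec f$.

**Definition A.4.** A *call* consists of an index $i$, symbol structures on the variables $\vec f$ of $g_i$, and a nonempty prefix $P$ of $G_i{\downarrow}$.

Given an interpretation $\eta$ of $\mathcal S$, a valuation $\vec d$ of $\vec x$ *honours* the call if $[\![P]\!](\eta,\vec\psi)\subseteq d_i(\vec\psi)$ for all interpretations $\vec\psi$ of $\vec f$.

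The call is *pure* if $J(P)=0$ and all labels of $P$ are among $\vec f$.

Honouring a pure call is an upward closed condition on $\vec d$. It depends only on $i$, the exits of $\vec f$ and the labelled tree $P$, which has at most $r+1$ nodes. The number of such conditions is thus bounded in terms of $r$.

For a set $\Gamma$ of these conditions and a sketch $u$ without free local variables, the *guarded sketch* $[\Gamma]u$ is the monotone map sending $\vec d$ to $[\![u]\!]\vec d$ if $\vec d$ satisfies $\Gamma$, and to $\emptyset$ otherwise.

### A.4 One use of an argument

For a subterm $b:o$ of $b_0$, let $R(b)$ be the normal form of $b[\vec g/\vec x]$. Giving values to the free local variables of $b$ makes them nullary symbols. For a prefix $T$, let $V(T)$ be the set of local variables occurring in it, and $\|T\|$ its number of nodes labelled in $\mathcal S$.

**Lemma A.5.** *For any such $b$, any values of its free local variables and any nonempty prefix $T$ of $R(b){\downarrow}$, there are a finite list of calls and a sketch $u$, with free local variables in $V(T)$, such that:*

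1. *if $\vec d$ honours the pure calls, then $[\![u]\!]\subseteq[\![b]\!]$ under $\vec d$ and any valuation of the local variables;*
2. *if $\eta$ interprets $\mathcal S$ and the local variables, and $\vec d$ honours all calls, then $[\![T]\!]\eta\subseteq[\![u]\!](\eta,\vec d)$;*
3. *the calls satisfy $|P|\le|T|$ and $\sum J(P)\le J(T)$, and $\operatorname{cost}(u)\le\|T\|+J(T)$;*
4. *if some call has $|P|=|T|$, then $\operatorname{cost}(u)+|V(T)|\le K$.*

*Proof.* By induction on $b$. If $b$ is a variable, take $u=b$ and no calls.

Otherwise $b=x_i\,(\lambda\vec z.b_1)\cdots(\lambda\vec z.b_a)$, and $R(b)=G_i[\vec H]$ with $H_j=R(b_j)$. Let $f_j$ be the symbol induced by $H_j$, and unzip $T$ into $P$ and the $T_\nu$. We use the induction hypothesis in two ways.

- For each bound $\nu\in P$ labelled $f_j$, apply it to $b_j$ and $T_\nu$, with the values of $\vec z$ that define $H_\nu$. This gives a sketch $u_\nu$.
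- For each exit $l$ of each $f_j$, choose values of $\vec z$ at which $H_j$ contracts to $z_l$, and apply it to $b_j$ and the prefix $z_l$. The resulting sketch has cost 0, so it is $z_l$.

Our list consists of all the calls so obtained, together with the new call $(i,\vec f,P)$.

If the new call is impure, put $u=x_i\,U_1\cdots U_a$, where

$$U_j=\{\lambda\vec z.u_\nu\mid\nu\in P\text{ labelled }f_j\}\cup\{\lambda\vec z.z_l\mid l\text{ an exit of }f_j\}.$$

If it is pure, then $P$ consists of a bound root $\nu$ and some of its children $\mu_l$, also bound. No hole occurs in $T_{\mu_l}$, so none is free in $u_{\mu_l}$. Let $u$ be $u_\nu$ preceded by the bindings $\mathsf{let}\ z_l=u_{\mu_l}$.

In both cases, the free local variables of $u$ lie in $V(T)$, because origins preserve labels.

*Item 1.* Let $\varphi_j$ be the meaning of $\lambda\vec z.b_j$. By item 1 for the exits, $\vec\varphi$ is an interpretation of $\vec f$. By item 1 for the bound nodes, $[\![\lambda\vec z.u_\nu]\!]\le\varphi_j$ whenever $\nu$ is labelled $f_j$. In the impure case, we get $[\![U_j]\!]\le\varphi_j$ and conclude by monotonicity. In the pure case, $[\![u]\!]\subseteq[\![P]\!]\vec\varphi\subseteq d_i(\vec\varphi)=[\![b]\!]$.

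*Item 2.* Evaluate $P$ under $\eta$, interpreting each bound node $\nu$ by $\lambda\vec z.u_\nu$. By induction and Section A.2, the result contains $[\![T]\!]\eta$. In the pure case, this result is $[\![u]\!]$. In the impure case, it is contained in $[\![P]\!](\eta,[\![\vec U]\!])$. Since $[\![\vec U]\!]$ is an interpretation of $\vec f$ and the new call is honoured, the latter is contained in $[\![u]\!]$.

*Item 3.* The bounds on calls follow from Lemma A.3. Let $e$ count the free nodes of $P$. Summing over the bound nodes, we have

$$\sum_\nu\operatorname{cost}(u_\nu)\le\sum_\nu\bigl(\|T_\nu\|+J(T_\nu)\bigr)\le\|T\|+J(T)-\bigl(e+J(P)\bigr).$$

The cost of $u$ exceeds the left-hand side by at most 1, and only in the impure case, where $e+J(P)\ge1$.

*Item 4.* If $|T|=1$, this follows from item 3. Otherwise the call of size $|T|$ is either the new one or comes from some $T_\nu$.

First suppose $|P|=|T|$. By Lemma A.3, each bound $\nu$ is of one of two kinds.

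- $T_\nu$ is a single local variable $y$, not a hole, and $u_\nu=y$. By case 2 of Lemma A.2 applied to $H_j$, the variable $y$ depends only on the label $f_j$ of $\nu$.
- $T_\nu$ is one node labelled in $\mathcal S$, with holes as its only children. Then $\lambda\vec z.u_\nu$ has cost at most 1 and no free local variable.

Hence $|V(T)|\le r$. In the pure case, $\operatorname{cost}(u)\le r+1$. In the impure case, $\operatorname{cost}(u)\le1+rK_1$, because the $U_j$ are sets. Either bound suffices.

Now suppose that the call comes from $T_\nu$. Then $|T_\nu|=|T|$, and by induction $\operatorname{cost}(u_\nu)+|V(T_\nu)|\le K$. By Lemma A.3, $\nu$ is the root of $P$, and the other nodes are its children, one for each hole in $V(T_\nu)$. In particular $J(P)=0$.

Passing from $T_\nu$ to $T$ removes these holes from $V$. In exchange, each child $\mu$ adds at most 1 to $\operatorname{cost}+|V|$:

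- if $\mu$ is free, it makes the new call impure, which costs 1;
- if $\mu$ is bound and $T_\mu$ is labelled in $\mathcal S$, then $\operatorname{cost}(u_\mu)\le1$;
- if $\mu$ is bound and $T_\mu$ is a local variable, it adds at most one variable and no cost.

Thus $\operatorname{cost}(u)+|V(T)|\le K$. □

For $b=b_0$, let $\Gamma$ collect the conditions given by the pure calls. Items 1 and 2 then say that

$$[\Gamma]u\le[\![s]\!],\qquad[\![T]\!]\eta\subseteq([\Gamma]u)(\vec d)\quad\text{whenever }\vec d\text{ honours all calls.}\tag{2}$$

### A.5 All uses

*Proof of Theorem 2.3.* We may assume that the $s_i$ contain no constants. Indeed, abstracting all constants as extra parameters keeps the order at most 3. We let $t$ supply them, and at the end apply the components of each element of $B$ to their meanings.

Let $M=2N(|Q|+1)$. Call a guarded sketch *cheap* if its cost is at most $K$. There are boundedly many of these. Let $B$ consist of the tuples whose components are joins of any number of cheap guarded sketches and at most $M^2$ guarded sketches of cost at most $2M$. Then $|B|\le2^{\mathrm{poly}(N)}$.

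By monotonicity, the right-hand side of the theorem is contained in the left-hand side. For the converse, let $\lambda\vec\xi.\,t_0$ be the normal form of $t$. The variables bound in $t_0$ have order at most 1. For a subterm $t':o$ of $t_0$, let $R(t')$ be the normal form of $t'[\vec s/\vec\xi]$.

**Claim.** *Give arbitrary symbol structures to the free variables of $t'$ other than $\vec\xi$. Let $T$ be a prefix of $R(t'){\downarrow}$ with $|T|\le M$. There are sets $\Theta_i$ of guarded sketches below $[\![s_i]\!]$, of cost at most $2M$, such that $\sum_i|\Theta_i|\le J(T)\,|T|$ and*

$$[\![T]\!]\eta\subseteq[\![t']\!](\eta,\vec\theta).$$

*Here $\eta$ is any interpretation, and each $\theta_i$ is any upper bound of $\Theta_i$ and of the cheap guarded sketches below $[\![s_i]\!]$.*

We argue by induction on $t'$, and may assume that $T$ is nonempty.

Suppose $t'=h\,t_1\cdots t_a$ for a symbol $h$. If the root routes to its $l$th child, use the induction hypothesis for $t_l$ and the fact that $l$ is an exit. Otherwise $T=h(T_1,\dots,T_a)$ with $\sum J(T_l)\le J(T)$. Take the union of the sets obtained for the $t_l$.

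Suppose $t'=\xi_i\,(\lambda\vec f.t_1)\cdots(\lambda\vec f.t_a)$. Apply Lemma A.5 to $s_i$, with $G_j=R(t_j)$. Then apply the induction hypothesis to $t_j$ and $P$, for each call $(j,\vec f,P)$. Provided that $\vec\theta$ bounds the resulting sketches and the cheap ones, the meanings of the arguments of $\xi_i$ honour all calls. By (2), it remains to ensure $[\Gamma]u\le\theta_i$.

So far we have used at most $\sum J(P)|P|\le J(T)|T|$ sketches. There are three cases.

- If $J(T)=0$, then $\operatorname{cost}(u)\le|T|\le r+1$, so $[\Gamma]u$ is cheap.
- If some call has $|P|=|T|$, then $[\Gamma]u$ is cheap by item 4.
- Otherwise $\sum J(P)|P|\le J(T)(|T|-1)<J(T)|T|$. So we may add $[\Gamma]u$ to $\Theta_i$. Its cost is at most $2M$ by item 3.

This proves the claim.

Finally, let $q\in[\![t\,\vec s]\!]$. The tree $R(t_0){\downarrow}$ is made of constants, and $q$ belongs to its value. None of its $+$ nodes routes, so each has a strictly larger value than both its children. A chain of consecutive $+$ nodes thus has length at most $|Q|$.

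Follow $q$ down from the root, choosing a child at each $+$ and splitting the current factor at each $\mathsf{br}$. We meet $2|q|-1$ nodes other than $+$. So we obtain a prefix $T$ with $|T|\le M$ and $q\in[\![T]\!]$.

Apply the claim to $t_0$ and $T$, with the standard interpretation of the constants. Let $\theta_i$ be the join of $\Theta_i$ and of the cheap guarded sketches below $[\![s_i]\!]$. Then $\vec\theta\in B$, each $\theta_i$ is below $[\![s_i]\!]$, and $q\in[\![t]\!](\vec\theta)$. □
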